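\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\setenumerate[1]{label=(\roman*)}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\fM{\mathfrak M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Inner geometry and polar curves of generic surface singularities}
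\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inner rates and the polar curves of a normal complex surface singularity are not determined by its topology, even when the singularity is rational. We prove that, for every topological type, those of the generic analytic structure are given by an explicit formula. The inner rates are read off from the largest cycle minimizing a function on the lattice of the resolution graph, namely the Riemann--Roch function corrected by a count of fractional powers of a hyperplane section. The same cycle gives the generic polar curve and the multiplicity. No condition is imposed on the genera or on the cycles of the graph. A version for functions also describes the generic polar of a generic plane curve germ with any number of branches.
\end{abstract}

\maketitle

\section{Introduction}

A normal complex surface germ $(X,0)\subset(\C^n,0)$ carries an \emph{inner metric}, obtained by measuring the length of paths in $X$. Birbrair, Neumann, and Pichon \cite{BNP} classified these metrics up to bilipschitz equivalence. Their main numerical invariants are the \emph{inner rates}. If $\pi\colon X_\pi\to X$ is a good resolution with exceptional divisor $E=\sum E_v$, the inner rate $q_v$ is the order of contact, for the inner metric, of the images of two general curvettes of $E_v$.

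The Laplacian formula of Belotto da Silva, Fantini, and Pichon \cite{BFP} computes the inner rates from three pieces of data: the weighted dual graph $\Gamma$ of $\pi$, the position of a generic hyperplane section, and the position of the polar curve of a generic plane projection. This leaves the problem of locating the polar curve, which is called \emph{polar exploration} in \cite{BFNP}. That paper proves that each topological type allows finitely many answers. The answer is known for some special classes, notably minimal singularities \cite{Spi} and Lipschitz normally embedded ones \cite{BFP2}. In general it depends on the analytic structure, and Nagy and N\'emethi \cite{NN3} have recently shown that this happens even for rational singularities.

In this paper we solve the problem for the generic analytic structure on every topological type. A property holds \emph{generically} if it holds on a dense open subset of the base of every complete family of resolutions with graph $\Gamma$, as in \cite{Lau2,NN1} (see Definition~\ref{def:generic}). In particular, every normal surface singularity acquires such a property after an arbitrarily small deformation of its resolution preserving $\Gamma$.

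The formula involves two functions on the set of effective cycles $A=\sum a_vE_v$. The first is the Riemann--Roch function $\chi(A)=-A\cdot(A+K)/2$, where $K$ is the canonical class of $X_\pi$. The second depends on a nonzero cycle $Z=\sum m_vE_v$ for which all the numbers $l_v=-Z\cdot E_v$ are nonnegative. Given a connected full subgraph $U$ of $\Gamma$, set
\begin{equation}\label{eq:n}
n(U)=\begin{cases}1&\text{if $l_v>0$ for some $v\in U$,}\\
\gcd\{m_v\mid v\in U\text{ or $v$ is adjacent to }U\}&\text{otherwise.}\end{cases}
\end{equation}
For $\gamma\in\Q_{\geq0}$, let $\Gamma_\gamma(A)$ be the full subgraph of $\Gamma$ on the vertices with $a_v>\gamma m_v$. Define
\begin{equation}\label{eq:Phi}
\begin{aligned}
\rho(A)&=\#\big\{(\gamma,U)\ \big|\ U\text{ is a connected component of }\Gamma_\gamma(A),\ \gamma\, n(U)\in\Z\big\},\\
\Phi(A)&=\chi(A)-\rho(A).
\end{aligned}
\end{equation}
The quadratic part of $\chi$ is positive definite and $\rho(A)\leq\sum a_v$, so minimizing $\Phi$ is a finite computation.

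We write $k_v=\val_\Gamma(v)+2\operatorname{genus}(E_v)-2$. Given a cycle $D=\sum d_vE_v$, we say that an edge $[v,v']$, or the corresponding double point of $E$, is \emph{level} if $d_v/m_v=d_{v'}/m_{v'}$.

\begin{mainthm}\label{thm:A}
Let $\Gamma$ be the weighted dual graph of any good resolution of a normal surface singularity. Among the nonzero effective cycles, $\chi$ has a largest minimizer $Z=\sum m_vE_v$. Among the effective cycles, the function $\Phi$ associated with $Z$ has a largest minimizer $D=\sum d_vE_v$. A generic singularity $(X,0)$ with graph $\Gamma$ has the following properties.
\begin{enumerate}
\item Its maximal ideal cycle is $Z$. The strict transform of a generic hyperplane section is a disjoint union of curvettes, $l_v$ of them on $E_v$.
\item Its inner rates are $q_v=d_v/m_v$.
\item The strict transform of a generic polar curve is a disjoint union of smooth branches, of which $k_v+l_v-D\cdot E_v$ meet $E_v$. One branch passes through each level double point, transversely to both components of $E$. The other branches are curvettes.
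\item Where a generic hyperplane section meets $E_v$, the maximal ideal pulls back to $u^{m_v}(w,u^{d_v-m_v})$ in suitable coordinates $(u,w)$. The multiplicity of $(X,0)$ is $-Z\cdot D$.
\item The curve $E_v$ appears in the normalized Nash transform of $(X,0)$ if and only if $\Phi(A)\geq\Phi(D)+2$ for all $A\geq D+E_v$.
\end{enumerate}
\end{mainthm}

Generically, therefore, the first of the three data used in \cite{BFP} determines the other two. When $\Gamma$ is a tree of rational curves, part (i) and a version of (iv) with a different formula are due to Nagy and N\'emethi \cite{NN1,NN2}, who use their theory of Abel maps. Our proof is independent of that theory. To our knowledge, parts (ii), (iii), and (v) are new already for rational singularities.

We derive Theorem~\ref{thm:A} from a result about functions. Let $f\colon(X,0)\to(\C,0)$ be \emph{admissible}, meaning that its divisor on $X_\pi$ is $Z+f^*$, where $Z=\sum m_vE_v$ is any cycle and $f^*$ is a reduced disjoint union of curvettes. In this setting $n(U)$ denotes the largest integer $n$ such that $f$ has a holomorphic $n$-th root near $E_U=\bigcup_{v\in U}E_v$. This is a topological invariant, given by \eqref{eq:n} whenever $U$ is a tree of rational curves. We define $\Phi$ by \eqref{eq:Phi}. For $g\in\cO_{X,0}$ with $df\wedge dg\neq0$, put
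\[
D(g)=\sum_v\big(\ord_{E_v}(df\wedge dg)-m_v+1\big)E_v.
\]
Let $\cF(A)\subset\cO_{X,0}$ be the vector space of those $g$ for which $D(g)\geq A$ or $df\wedge dg=0$. We call the collection of these spaces the \emph{polar filtration} of $f$.

\begin{mainthm}\label{thm:B}
Fix $\Gamma$, $Z$, and a cycle $A\geq0$. A generic pair $(X_\pi,f)$ with these data has the following properties.
\begin{enumerate}
\item The geometric genus of $(X,0)$ is $-\min_{B\geq0}\Phi(B)$, and
\[
\dim\cO_{X,0}/\cF(A)=\min_{B\geq A}\Phi(B)-\min_{B\geq0}\Phi(B).
\]
\item For general $g\in\cF(A)$, the cycle $D=D(g)$ is the largest minimizer of $\Phi$ among the cycles $B\geq A$.
\item For such $g$, the strict transform of the polar curve $\{df\wedge dg=0\}$ is reduced, disjoint from $f^*$, and as described in Theorem~\ref{thm:A}(iii).
\end{enumerate}
\end{mainthm}

By \cite{NN1}, the Hilbert function of the divisorial filtration of a generic singularity with rational homology sphere link is given by a formula of the same shape, with $\chi$ in place of $\Phi$. Hyperplane sections and polar curves thus solve the same minimization problem, for two different functions. This can be viewed as an instance of the duality between the two families of curves proposed by L\^e \cite[Section 4.3]{Le}.

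The proof has two steps. We first establish a Riemann--Roch formula for the polar filtration, valid for every analytic structure, whose only nontopological terms are the geometric genus and the rank of a map in cohomology (Proposition~\ref{prop:RR}). We then identify this map with an obstruction to deforming $g$ together with $(X_\pi,f)$, and conclude that it vanishes generically. The second step is modeled on the argument of Arbarello and Cornalba for pencils on a general curve \cite{AC}. Expansions in fractional powers of $f$, on which the first step rests, go back to Hsiang and Pati \cite{HP} and are also used in \cite{BFP,NN3}.

The theorems have several applications. For rational homology sphere links they give the inner bilipschitz type of the generic singularity (Remark~\ref{rem:BNP}). For an arbitrary rational singularity the formula is a sharp lower bound for the inner rates, and it is exact for all taut singularities (Corollary~\ref{cor:rational}). The function $\Phi$ also bounds the codimension of the loci where other polar configurations occur (Corollary~\ref{cor:codim}). Finally, taking $X=\C^2$ we obtain the topological type of the generic polar of a generic reduced plane curve in any equisingularity class (Corollary~\ref{cor:plane}). Casas-Alvero \cite{CA1} determined this type for irreducible curves.

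\begin{center}$\diamond$\end{center}

Two questions are left open. We do not determine which polar configurations occur on special analytic structures. Nor do we compute the base points that the family of polar curves may have at smooth points of $E$, as was done for generic plane branches in \cite{CA2}. Those base points do not affect the inner bilipschitz type, but they are needed to describe the whole Nash transform.

\begin{center}$\diamond$\end{center}

Section~\ref{sec:prelim} collects the facts on resolutions and their deformations that we use. Section~\ref{sec:filtration} studies the polar filtration of an arbitrary pair. The two theorems are proved in Section~\ref{sec:main}, and the applications are in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cycles and cohomology}

Throughout, $(X,0)$ is a normal surface germ, possibly smooth, with maximal ideal $\fM$. We fix a resolution $\pi$ whose exceptional divisor $E$ is nonempty and has simple normal crossings. A \emph{curvette} is a smooth curve germ transverse to $E$ at a smooth point of $E$. The \emph{maximal ideal cycle} is the largest cycle $Z$ such that $\fM=H^0(\cO(-Z))$.

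We regard $X_\pi$ as a germ along $E$, so all sheaves are restricted to $E$ before taking cohomology. Thus $H^0(\cO)=\cO_{X,0}$, the geometric genus is $p_g=h^1(\cO)$, and $H^2$ vanishes on coherent sheaves. For $A\geq0$, the sequence $0\to\cO(-A)\to\cO\to\cO_A\to0$ gives
\begin{equation}\label{eq:RR}
\dim H^0(\cO)/H^0(\cO(-A))=\chi(A)+p_g-h^1(\cO(-A)).
\end{equation}
We use the following vanishing theorem \cite{Lau1,Nem}: if $\mathcal L$ is a line bundle with $\mathcal L\cdot E_v\geq K\cdot E_v$ for all $v$, then $H^1(\mathcal L)=0$.

A cycle $N$ is called \emph{large} if all the numbers $-N\cdot E_v$ exceed a bound depending only on the numerical data fixed beforehand. The coefficients of such a cycle are large too. Moreover $H^1(\cO(-N))=0$, so that
\[
H^0(\cO_N)=H^0(\cO)/H^0(\cO(-N))\qquad\text{and}\qquad h^1(\cO_N)=p_g.
\]

\subsection{Admissible functions}\label{sec:adm}

Let $f$ be admissible, with divisor $Z+f^*$. Then $f^*\cdot E_v=l_v$. At a point $p$ of $E_v$ there are \emph{adapted coordinates} $(u,w)$, in which
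\[
E_v=\{u=0\}\qquad\text{and}\qquad f=u^mw^{m'},\quad m=m_v.
\]
There are three kinds of points. At a \emph{double point} $p\in E_v\cap E_{v'}$ we have $m'=m_{v'}$. At an \emph{arrow point} $p\in f^*$ we have $m'=1$. At any other point, called \emph{free}, we have $m'=0$. We write the local equation of a cycle $A$ as $u^aw^{a'}$, with $a'=0$ unless $p$ is a double point.

Let $\Theta$ be the sheaf of vector fields tangent to $E$, and let $\Theta_f\subset\Theta$ consist of those that annihilate $f$. The sheaf $\Theta_f$ is invertible, with local generator
\[
\partial=\partial_w\ \text{ at free points},\qquad \partial=m\,w\partial_w-m'u\partial_u\ \text{ at the other points}.
\]
In the second case
\begin{equation}\label{eq:eigen}
\partial(u^iw^j)=(mj-m'i)\,u^iw^j.
\end{equation}
The line bundle $\cK=\Omega^2(\log(E+f^*))$ has degree $k_v+l_v$ on $E_v$. A computation in adapted coordinates shows that $\frac{df}f\wedge dg$ is the product of $\partial g$ and a local generator of $\cK$ independent of $g$. In particular $\Theta_f\cong\cK^{-1}$.

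Let $U$ be a connected full subgraph of $\Gamma$. The function $f$ has an $n$-th root near $E_U$ if and only if $n$ divides the integral cohomology class of $df/(2\pi if)$ on the complement of $\{f=0\}$ in a tubular neighborhood of $E_U$. Hence $n(U)$ is a topological invariant. For $\gamma\in\Q_{\geq0}$, the power $f^\gamma$ has a holomorphic determination near $E_U$ exactly when $\gamma\,n(U)\in\Z$.

Local $n$-th roots of $f$ exist at all points of $E_U$ if and only if $n$ divides the right-hand side of \eqref{eq:n}. They then form a covering space of $E_U$. So \eqref{eq:n} holds if $U$ carries an arrow point or if $E_U$ is simply connected.

\subsection{Generic analytic structures}\label{sec:generic}

A \emph{family of resolutions} with graph $\Gamma$ is a holomorphic submersion $\mathcal X\to S$ onto a connected manifold, together with a relative simple normal crossing divisor $\mathcal E=\sum\mathcal E_v$ which is proper over $S$ and has weighted dual graph $\Gamma$ in each fiber. We consider $\mathcal X$ as a germ along $\mathcal E$. A \emph{family of pairs} carries in addition a holomorphic function $F$ whose restriction to each fiber is admissible, with a fixed cycle $Z$. Adapted coordinates then exist in the family.

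Lift a tangent vector at $s\in S$ locally to vector fields along the fiber that are tangent to $\mathcal E$, and that annihilate $F$ in the case of pairs. The differences of these lifts define the Kodaira--Spencer map
\[
T_sS\to H^1(\Theta),\qquad\text{respectively}\qquad T_sS\to H^1(\Theta_f).
\]

\begin{definition}\label{def:generic}
A family is \emph{complete} if its Kodaira--Spencer map is surjective at every point. A property holds for the \emph{generic} singularity (respectively pair) if, in every complete family of resolutions (respectively pairs), it holds over a dense open subset of the base.
\end{definition}

Every resolution and every pair is a fiber of a complete family, by the regluing construction of \cite{Lau2}. Indeed, cover $E$ by a union of small disks, one on each component, and by the complement of smaller closed disks. Both sets have bases of Stein neighborhoods. A basis of $H^1(\Theta)$, or of $H^1(\Theta_f)$, is therefore represented by vector fields $\theta_i$ near the annuli where the two sets overlap. Regluing by the flow of $\sum s_i\theta_i$ gives a family whose Kodaira--Spencer map is onto at $s=0$. It remains onto nearby, because $H^1$ can be computed on a large cycle, where it is the top direct image and commutes with base change.

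To \emph{shrink} $S$ is to replace it by a nonempty connected open subset. This preserves completeness. So, to prove that a property is generic, it suffices to show that in any complete family it holds after shrinking.

Fix a family and a large cycle $N$. After shrinking $S$, Grauert's theorem shows that the spaces $H^0(\cO_N)$ form a vector bundle on $S$ and that $p_g$ is constant. When $p_g$ is constant, every function on a fiber extends to a neighborhood in $\mathcal X$ of the exceptional divisor of that fiber, by a theorem of Riemenschneider \cite{Rie}. After shrinking again, the bundle is thus framed by functions $G_1,\dots,G_r$ on $\mathcal X$.

Let $\cV$ be a subbundle, and pull the family back to the total space of $\cV$. The new family carries the \emph{tautological function} $\sum t_iG_i$, where the $t_i$ are the coordinates in the frame. Its restriction to the fiber over a point $y\in\cV$ represents $y$ modulo $H^0(\cO(-N))$.

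\section{The polar filtration}\label{sec:filtration}

In this section $(X_\pi,f)$ is an arbitrary pair with $f$ admissible. For $A\geq0$, define a sheaf of vector spaces
\[
\cF_A=\{g\in\cO\mid\partial g\in\cO(-A)\}.
\]
It contains $\cO(-A)$, and $H^0(\cF_A)=\cF(A)$. We put $h(A)=\dim\cO_{X,0}/\cF(A)$, which is finite.

If $df\wedge dg\neq0$, the divisor of the section $\frac{df}f\wedge dg$ of $\cK$ is $D(g)+\Pi_g^*$, where $\Pi_g^*$ is the strict transform of the polar curve of $(f,g)$. Taking degrees on $E_v$ gives
\begin{equation}\label{eq:laplace}
\Pi_g^*\cdot E_v=k_v+l_v-D(g)\cdot E_v.
\end{equation}
This is the Laplacian formula in the form of \cite[Proposition 5.3]{BFP}, extended to morphisms $(f,g)$ by Cherik \cite{Che}.

Let $\widehat A$ be the coefficientwise minimum of the cycles $D(g)$ for $g\in\cF(A)$. It is attained by a general $g$, and it is the largest cycle $B\geq A$ with $h(B)=h(A)$. Since $g-g(0)$ vanishes on $E$, we always have $\widehat A\geq E$.

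\begin{lemma}\label{lem:rates}
Suppose that $Z$ is the maximal ideal cycle. Then $\widehat0=\sum m_vq_vE_v\geq Z$, and $2$-forms on $\C^n$ pull back to sections of $\Omega^2(\log E)(-Z-\widehat0)$.
\end{lemma}

\begin{proof}
Write $\widehat0=\sum d_vE_v$. We have $\widehat0\geq Z$ because $\fM=H^0(\cO(-Z))\subset\cF(Z)$. At a free point of $E_v$, every $g\in\fM$ is divisible by $f=u^{m_v}$. Thus $dg=b\,df+(\partial g)\,dw$ with $b$ holomorphic. The pullback of $\Omega^2_{\C^n}$ is therefore generated there by the forms $df\wedge dg$, and its order along $E_v$ is $m_v+d_v-1$. By \cite[Lemma 3.2 and Remark 3.5]{BFP}, this order is $m_v(1+q_v)-1$.
\end{proof}

\begin{lemma}\label{lem:bound}
The cycle $\widehat A$ is bounded above in terms of $\Gamma$ and $A$. The maximal ideal cycle is bounded above in terms of $\Gamma$.
\end{lemma}

\begin{proof}
Let $N=\sum n_vE_v\geq A$ be large. For each $v$, the map $H^0(\cO(-N))\to H^0(\cO_{E_v}(-N))$ is onto, and its target has dimension at least two. Hence some $g\in H^0(\cO(-N))\subset\cF(A)$ has the form $u^{n_v}(b(w)+u\cdots)$ at a given free point of $E_v$, with $b\neq0$ and $b(0)=0$. Both $g$ and $\partial g$ have order $n_v$ along $E_v$. So both cycles are at most $N$.
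\end{proof}

The next lemma explains the definition of $\rho$.

\begin{lemma}\label{lem:rho}
For every $A\geq0$ we have $\dim H^0\big(\cF_A/\cO(-A)\big)=\rho(A)$.
\end{lemma}

\begin{proof}
Let $E_\gamma$ be the union of the curves $E_v$ with $v\in\Gamma_\gamma(A)$. At a free point, the stalk of $\cF_A/\cO(-A)$ has basis $1,u,\dots,u^{a-1}$. At any other point, \eqref{eq:eigen} shows that it has as a basis the monomials $u^{\gamma m}w^{\gamma m'}$ with integer exponents such that $\gamma m<a$ or $\gamma m'<a'$. In both cases, the stalk at $p$ has one basis element $f^\gamma$ for each $\gamma\geq0$ such that $p\in E_\gamma$ and $f^\gamma$ has a holomorphic determination at $p$. Therefore
\[
\cF_A/\cO(-A)=\bigoplus\nolimits_\gamma\mathcal P_\gamma,
\]
where $\mathcal P_\gamma$ is spanned by the local determinations of $f^\gamma$ and is supported in $E_\gamma$. The sum is finite.

Let $E_U$ be a connected component of $E_\gamma$, and consider a section of $\mathcal P_\gamma$ on $E_U$. No determination of $f^\gamma$ at a point of $E_U$ lies in $\cO(-A)$. Each germ of the section thus has a unique holomorphic lift that is zero or a constant multiple of such a determination. By uniqueness, these lifts glue to a function near $E_U$. As $E_U$ is connected, this function is zero or a constant multiple of a determination of $f^\gamma$ near $E_U$. So $H^0(E_U,\mathcal P_\gamma)$ has dimension one if $\gamma\,n(U)\in\Z$, and is zero otherwise.
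\end{proof}

\begin{proposition}[Riemann--Roch for the polar filtration]\label{prop:RR}
Let $A\geq0$, and let $\delta(A)$ be the rank of the map $H^1(\cO(-A))\to H^1(\cF_A)$. Then
\[
h(A)=\Phi(A)+p_g-\delta(A).
\]
In particular $h(A)\leq\Phi(A)+p_g$.
\end{proposition}

\begin{proof}
The long exact sequence of the inclusion $\cO(-A)\subset\cF_A$ and Lemma~\ref{lem:rho} give
\[
\dim\cF(A)/H^0(\cO(-A))=\rho(A)-h^1(\cO(-A))+\delta(A).
\]
Subtract this from \eqref{eq:RR}.
\end{proof}

\begin{example}\label{ex:E8}
The graph of $E_8$ is a chain $v_0,\dots,v_6$ with a vertex $v_7$ attached to $v_4$. A generic linear form has $Z=(2,3,4,5,6,4,2,3)$. The cycle $D=(2,4,6,8,10,7,4,6)$ has $\chi(D)=3$. The pairs counted by $\rho(D)$ are
\[
(0,\Gamma),\qquad(1,\Gamma\smallsetminus\{v_0\}),\qquad(5/3,\{v_7\}).
\]
Thus $\Phi(D)=0=-p_g$, and $D$ minimizes $\Phi$ by Proposition~\ref{prop:RR}. The quotients $d_v/m_v$ are $1,\frac43,\frac32,\frac85,\frac53,\frac74,2,2$. These are the inner rates computed in \cite{BFP}.
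\end{example}

\section{The generic polar curve}\label{sec:main}

\subsection{Deforming the second function}\label{sec:deform}

Fix $A\geq0$ and a family of pairs over $S$. By Lemma~\ref{lem:bound} we can choose a large cycle $N$ with $N\geq\widehat A+E$ on every fiber. For $0\leq B\leq N$, the number $h(B)$ is the rank of the map
\[
H^0(\cO_N)\to H^0(\cK|_B),\qquad g\mapsto\tfrac{df}f\wedge dg.
\]
After shrinking $S$, these finitely many maps are maps of vector bundles of constant rank. Then $D=\widehat A$ is the same on all fibers, and the spaces $\cF(D)/H^0(\cO(-N))$ form a subbundle $\cV$. Let $G$ be its tautological function. Let $\cV^\circ\subset\cV$ be the connected dense open set over which the restriction $g$ of $G$ to the fiber satisfies $D(g)=D$.

Fix $y\in\cV^\circ$, with fiber $(X_\pi,f,g)$. Consider the injective map
\[
\iota\colon\Theta_f\to\cO(-D),\qquad\theta\mapsto\theta(g).
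\]
Its cokernel $\cQ$, as a sheaf on $E$, is supported on the finite set $\Pi_g^*\cap E$. Hence $H^1(\cQ)=0$, and
\begin{equation}\label{eq:onto}
H^1(\Theta_f)\to H^1(\cO(-D))\quad\text{is surjective.}
\end{equation}
Put $\mathcal M=\cF_D/\iota(\Theta_f)$. This sheaf contains $\cQ$, and there is an exact sequence
\begin{equation}\label{eq:les}
H^0(\cF_D)\to H^0(\mathcal M)\xrightarrow{\ \beta\ }H^1(\Theta_f)\to H^1(\cF_D).
\end{equation}

Let $\xi\in T_y\cV$. In each system of adapted coordinates of the family, lift $\xi$ to the vector field $\xi_i$ annihilating $u$ and $w$. Set $\eta_i=\xi_i(G)|_{X_\pi}$. The function $\partial G$ is divisible by the equation $u^dw^{d'}$ of $D$, because this is true on each fiber. Since $\xi_i$ commutes with $\partial$, we get $\eta_i\in\cF_D$. Moreover $\xi_j-\xi_i$ is a section of $\Theta_f$, and $\eta_j-\eta_i=\iota(\xi_j-\xi_i)$. The $\eta_i$ thus define a section $\sigma(\xi)$ of $\mathcal M$, independent of the coordinates. We obtain a linear map
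\[
\sigma\colon T_y\cV\to H^0(\mathcal M).
\]
By construction, $\beta\circ\sigma$ is the projection $T_y\cV\to T_sS$ followed by the Kodaira--Spencer map, where $s$ is the image of $y$.

\begin{proposition}\label{prop:key}
If the family is complete, then for every $y\in\cV^\circ$:
\begin{enumerate}
\item $\delta(D)=0$;
\item $H^0(\mathcal M)$ is spanned by the images of $\sigma$ and of $H^0(\cO(-N))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By completeness $\beta\circ\sigma$ is onto, so the last map in \eqref{eq:les} is zero. That map is the composition of the surjection \eqref{eq:onto} with $H^1(\cO(-D))\to H^1(\cF_D)$. This proves (i).

The surjectivity of $\beta\circ\sigma$ also shows that $H^0(\mathcal M)$ is spanned by the images of $\sigma$ and of $H^0(\cF_D)$. If $\xi$ is tangent to the fiber $\cF(D)/H^0(\cO(-N))$ of $\cV$, then $\sigma(\xi)$ is the image of a global function representing $\xi$. This proves (ii).
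\end{proof}

\subsection{Transversality}

We keep the same notation. At a point $p\in E_v$, write $\partial g=u^dw^{d'}J(u,w)$, so that $J$ is a local equation of $\Pi_g^*$. Set $\epsilon(p)=1$ if $p$ is a free point or a level double point, and $\epsilon(p)=0$ otherwise.

\begin{proposition}\label{prop:trans}
Suppose that the family is complete. For all $y$ outside a proper analytic subset of $\cV^\circ$, all $v$, and all $p\in E_v$, the function $J(0,w)$ vanishes to order at most $\epsilon(p)$ at $p$.
\end{proposition}

\begin{proof}
For fixed $v$, the pairs $(y,p)$ violating the bound form an analytic set that is finite over $\cV^\circ$. Suppose that it maps onto $\cV^\circ$. Then over some open set there is a holomorphic section $y\mapsto p(y)$ of such points, all of the same kind. Take adapted coordinates of the family centered along this section. Write $\epsilon=\epsilon(p(y))$. On each of these fibers we have
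\begin{equation}\label{eq:bad}
\partial g\in u^dw^{d'}(u,w^{\epsilon+1}).
\end{equation}
Let $\lambda$ be the linear form that extracts from a power series the coefficient of the monomial
\[
\mu=u^dw^{d'+\epsilon}.
\]

We claim that $\lambda(g)=0$ on each of these fibers. At a free point, $\lambda(g)$ is the coefficient of $u^d$ in $\partial g$, which vanishes by \eqref{eq:bad}. At any other point, \eqref{eq:eigen} and \eqref{eq:bad} give
\[
\big(m(d'+\epsilon)-m'd\big)\lambda(g)=0.
\]
The first factor is $m$ at a level double point, $md'-m'd\neq0$ at any other double point, and $-d\neq0$ at an arrow point. The claim follows.

Now fix one such $y$. By \eqref{eq:bad}, $\lambda$ vanishes on the multiples of $\partial g$, so it defines a linear form on the stalk $\mathcal M_p$, and hence on $H^0(\mathcal M)$. Differentiating the claim with respect to $y$ shows that $\lambda\circ\sigma=0$. The form $\lambda$ also vanishes on $H^0(\cO(-N))$, since $N\geq D+E$. By Proposition~\ref{prop:key}(ii), it vanishes on all of $H^0(\mathcal M)$.

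On the other hand $\mu\in\cO(-D)_p$. As $\cQ$ has finite support, the class of $\mu$ extends by zero to a global section of $\cQ\subset\mathcal M$. This section satisfies $\lambda=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Take a complete family of pairs and shrink it as in Section~\ref{sec:deform}. Let $D=\widehat A$. For every $B\geq A$, Propositions~\ref{prop:RR} and~\ref{prop:key}(i) give
\[
\Phi(B)+p_g\ \geq\ h(B)\ \geq\ h(A)\ =\ h(D)\ =\ \Phi(D)+p_g.
\]
So $D$ minimizes $\Phi$ among these cycles. If $B$ is another minimizer, then $h(B)=h(A)$, whence $B\leq D$. This proves (ii), and shows that $h(A)=\min_{B\geq A}\Phi(B)+p_g$. After a further shrinking we may apply this to $A=0$, where $h(0)=0$. Part (i) follows.

The dense open subset of $\cV^\circ$ given by Proposition~\ref{prop:trans} projects onto a dense open subset of $S$. Over each point of the latter, the bounds of that proposition hold for some $g\in\cF(A)$. They are Zariski open conditions on $g$ modulo $H^0(\cO(-N))$, so they hold for general $g$.

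The bounds say that $\Pi_g^*$ avoids the arrow points and the double points that are not level, and that it is reduced, smooth, and transverse to $E$ at free points. At a level double point, \eqref{eq:eigen} forces $J(0,0)=0$. The bounds for the two components then show that $J=\alpha u+\alpha'w+\cdots$ with $\alpha\alpha'\neq0$. Finally, \eqref{eq:laplace} counts the branches meeting $E_v$. This proves (iii).\qed

\subsection{The generic hyperplane section}

To deduce Theorem~\ref{thm:A}, we must show that a generic singularity and a general element of its maximal ideal form a generic pair.

Take a complete family of resolutions. By Lemma~\ref{lem:bound}, the maximal ideal cycle is determined by the ranks of finitely many maps $H^0(\cO_N)\to H^0(\cO_B)$. After shrinking $S$, it is therefore a constant cycle $Z$. Choose $N\geq Z+E$ large in terms of $\Gamma$ and $Z$, and shrink $S$ as in Section~\ref{sec:generic}. Let $\cU$ be the bundle with fibers $\fM/H^0(\cO(-N))$, and let $F$ be its tautological function.

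\begin{proposition}\label{prop:hyp}
The following statements hold.
\begin{enumerate}
\item On every fiber $H^1(\cO(-Z))=0$, and $Z$ is the largest minimizer of $\chi$ among the nonzero effective cycles.
\item Over a dense open subset $\cU'$ of $\cU$, the function $F$ defines a complete family of pairs.
\item For each of these pairs, \eqref{eq:n} holds for all $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cU^\circ$ be the connected dense open set over which the restriction $f$ of $F$ has order exactly $m_v$ along each $E_v$. Fix $y\in\cU^\circ$. Let $\HH^i$ be the hypercohomology of the complex
\[
\Theta\to\cO(-Z),\qquad\theta\mapsto\theta(f),
\]
placed in degrees $0$ and $1$. Its kernel is coherent. Its cokernel $\cQ'$ is supported on the finitely many points where the strict transform of $f$ meets $E$. Hence $\HH^2=0$ and $\HH^1\to H^0(\cQ')$ is onto. We also have an exact sequence
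\[
H^0(\cO(-Z))\to\HH^1\to H^1(\Theta)\to H^1(\cO(-Z))\to0.
\]
Given $\xi\in T_y\cU$, choose local lifts $\xi_i$ tangent to $\mathcal E$. The cocycle $(\xi_j-\xi_i,\ \xi_i(F))$ defines a class $\kappa(\xi)\in\HH^1$ lying over the Kodaira--Spencer class of $\xi$. By completeness, the image of $\kappa$ maps onto $H^1(\Theta)$. Thus $H^1(\cO(-Z))=0$. Using the vectors tangent to the fiber of $\cU$, as in Proposition~\ref{prop:key}, we also see that
\begin{equation}\label{eq:span}
\HH^1\text{ is spanned by the images of $\kappa$ and of }H^0(\cO(-N)).
\end{equation}

For any nonzero effective cycle $B$ we have $H^0(\cO(-B))\subset\fM$. So \eqref{eq:RR} gives $\chi(B)+p_g\geq1$. Equality forces $H^0(\cO(-B))=\fM$, that is, $B\leq Z$. Equality does hold for $B=Z$, because $H^1(\cO(-Z))=0$. This proves (i).

The function $f$ fails to be admissible exactly when the section it induces on some $\cO_{E_v}(-Z)$ has a multiple zero or vanishes at a double point of $E$. This is a closed analytic condition on $y$. Suppose that it holds on all of $\cU^\circ$. As in Proposition~\ref{prop:trans}, choose a local section $p(y)$ of offending points. Choose coordinates centered along it in which $\mathcal E$ is $\{u=0\}$ or $\{uw=0\}$. Let $\mu$ be the monomial generating $\cO(-Z)$. On each fiber we have $f\in\mu(u,w^2)$ in the first case, and $f\in\mu(u,w)$ in the second.

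The coefficient of $\mu$ therefore vanishes on $\theta(f)$ for all $\theta\in\Theta_p$, and defines a nonzero linear form on $H^0(\cQ')$. It vanishes on the image of $\kappa$, since the coefficient of $\mu$ in $F$ is identically zero. It also vanishes on $H^0(\cO(-N))$. This contradicts \eqref{eq:span} and the surjectivity of $\HH^1\to H^0(\cQ')$. Thus $f$ is admissible over the complement $\cU'$ of a proper analytic subset of $\cU^\circ$.

For $y\in\cU'$, adapted coordinates show that
\[
0\to\Theta_f\to\Theta\to\cO(-Z)\to0
\]
is exact. So $\HH^1=H^1(\Theta_f)$, and $\kappa$ is the Kodaira--Spencer map of the family of pairs. Twisting this sequence by $\cO(Z-N)$ shows that $H^0(\cO(-N))\to H^1(\Theta_f)$ factors through $H^1(\cK^{-1}(Z-N))$. This group vanishes because $N$ is large. By \eqref{eq:span}, $\kappa$ is onto, which proves (ii).

For (iii), we may assume that $E_U$ contains no arrow point. Then $f$ trivializes $\cO(-Z)$ on $E_U$, so $H^1(\cO_{E_U})$ is a quotient of $H^1(\cO(-Z))=0$. Hence $E_U$ is a tree of rational curves, and Section~\ref{sec:adm} applies.
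\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Apply Theorem~\ref{thm:B} with $A=0$ to the complete family of pairs over $\cU'$. By Proposition~\ref{prop:hyp}, its cycle $Z$ and its function $\Phi$ are those of Theorem~\ref{thm:A}. In particular, $\Phi$ has a largest minimizer $D$. Apply Theorem~\ref{thm:B} again with $A=D+E_v$ for each $v$. All the conclusions hold on a dense open subset of $\cU'$, whose image in $S$ is open and dense.

Let $(X,0)\subset(\C^n,0)$ lie over a point of this image. It carries an admissible function $f$ with cycle $Z$ satisfying all those conclusions. Choose a general $g\in\fM$. Since $\widehat0=D$, part (ii) is Lemma~\ref{lem:rates}.

Represent $f$ and $g$ by power series on $\C^n$, with linear parts $f_1$ and $g_1$. Then $f-f_1\in\fM^2$, and $df\wedge dg-df_1\wedge dg_1$ is a $2$-form with coefficients in $\fM$. So $f$ and $f_1$ induce the same section of $\cO(-Z)|_E$. By Lemma~\ref{lem:rates}, the two $2$-forms induce the same section of $\Omega^2(\log E)(-Z-D)|_E$. Admissibility and the bounds of Proposition~\ref{prop:trans} are open conditions on these sections. They hold for $(f_1,g_1)$, and hence for a general pair of linear forms. This proves (i) and (iii).

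For (iv), let $(f_1,g_1)$ be such a general pair. At an arrow point write $f_1=u^mw$. Every element of $\fM$ is a section of $\cF_D$, by Lemma~\ref{lem:rates} applied to $f_1$. By the proof of Lemma~\ref{lem:rho}, it is congruent modulo $u^d$ to a polynomial in $f_1$ without constant term. For $g_1$ the coefficient of $u^d$ is nonzero, because the polar curve avoids the arrow points. Hence $\fM$ generates the ideal $(u^mw,u^d)$. The corresponding branch $\{w=0\}$ of the hyperplane section thus has multiplicity $d$ in $\C^n$. Summing over the branches, the multiplicity of $(X,0)$ is $\sum l_vd_v=-Z\cdot D$.

For (v), embed $X$ by $(f,z_1,\dots,z_n)$. At a general point $w$ of $E_v$, the limit of the tangent planes to $X$ is spanned by
\[
a(w)=\big(1,\ z_i/f\big)\big|_{u=0}\qquad\text{and}\qquad b(w)=\big(0,\ u^{-d}\partial z_i\big)\big|_{u=0}.
\]
The curve $E_v$ appears in the normalized Nash transform exactly when this plane varies with $w$. The coordinates of $b$ span the image of the map $g\mapsto(u^{-d}\partial g)|_{u=0}$ on $\cO_{X,0}$, which has dimension $h(D+E_v)\geq1$.

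If this dimension is at least two, the line $\C b(w)$ varies. It is the intersection of the plane with a fixed hyperplane, so the plane varies as well. If the dimension is one, the line is constant. The derivative $a'(w)$ equals $b(w)$ if $d=m$ and vanishes if $d>m$, so the plane is then constant. By Theorem~\ref{thm:B},
\[
h(D+E_v)=\min_{A\geq D+E_v}\Phi(A)-\Phi(D),
\]
and (v) follows.\qed

\section{Applications}\label{sec:appl}

\subsection{The inner geometry of a generic singularity}

Theorem~\ref{thm:A} applies in particular to the minimal good resolution, which need not factor through the blowup of the maximal ideal. It tells us which further blowups to perform.

\begin{corollary}\label{cor:blowups}
Let $(X,0)$ be generic with graph $\Gamma$. Blow up each level double point once. At each arrow point of $E_v$, blow up $d_v-m_v$ times along the hyperplane section. The resulting resolution factors through the blowup of $\fM$, and the generic polar curve becomes a disjoint union of curvettes. The new components have the following inner rates:
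\[
q_v+\frac1{m_v+m_{v'}}\ \text{ over a level edge }[v,v'],\qquad\frac{d_v}{m_v+i}\ \ (1\leq i\leq d_v-m_v)\ \text{ over an arrow point.}
\]
\end{corollary}

\begin{proof}
The first assertions follow from Theorem~\ref{thm:A}(iii) and (iv). The new multiplicities are $m_v+m_{v'}$ and $m_v+i$, and a generic linear form $f$ remains admissible. All the centers are double points of the reduced total transform of $f$, so $\cK$ is preserved by pullback. The forms $\frac{df}f\wedge dg$ generate $\cK(-D)$ at arrow points. As sections of $\cK(-D)$, they have minimal order one at level double points. The new coefficients of $\widehat0$ are therefore $d_v+d_{v'}+1$ and $d_v$. Now apply Lemma~\ref{lem:rates}.
\end{proof}

\begin{remark}\label{rem:BNP}
On this resolution the generic polar curve is smooth and transverse to the exceptional divisor. Any remaining base point of the polar curves thus has ideal $(w,u^t)$ and is resolved by a bamboo. The corresponding pieces of the link are solid tori, which are absorbed by the amalgamation of \cite{BNP}. So Corollary~\ref{cor:blowups} gives the geometric decomposition of \cite{BNP} together with its rates. The remaining ingredient of the classification there is the homotopy class of the fibration by a generic linear form on each thin zone. For a rational homology sphere link this class is determined by the multiplicities, and we obtain the complete inner bilipschitz type from $\Gamma$.
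\end{remark}

\begin{example}\label{ex:BS}
The Brian\c con--Speder surfaces studied in \cite{BFP} have a minimal resolution with two curves: $E_1$ has genus $12$ and self-intersection $-3$, and $E_2$ is a rational $(-2)$-curve meeting it once. Here
\[
\chi(aE_1+bE_2)=\tfrac12(3a^2-2ab+2b^2-25a).
\]
The minimum is $-31$, attained at $(5,2)$ and $(5,3)$. Thus $Z=(5,3)$ and $(l_1,l_2)=(12,1)$. We get $\rho(a,b)=\lceil\max(a/5,b/3)\rceil$. The minimum of $\Phi$ is $-32$, attained at $(5,2)$, $(5,3)$, and $D=(6,3)$.

The generic singularity with this graph therefore has inner rates $(6/5,1)$ and multiplicity $75$. Its polar curve consists of $50$ curvettes of $E_1$. For comparison, the Brian\c con--Speder hypersurfaces have multiplicity $5$ and inner rate $2$ on $E_1$.
\end{example}

\subsection{Special analytic structures}

\begin{corollary}\label{cor:rational}
Let $Z$ and $D$ be the cycles attached to $\Gamma$ in Theorem~\ref{thm:A}.
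\begin{enumerate}
\item Every rational singularity with graph $\Gamma$ satisfies $q_v\geq d_v/m_v$ for all $v$. Equality holds generically.
\item If $\Gamma$ is the graph of the minimal good resolution of a taut singularity, for example a quotient singularity, then all the conclusions of Theorem~\ref{thm:A} hold for that singularity.
\end{enumerate}
\end{corollary}

\begin{proof}
Rationality depends only on $\Gamma$. For a rational singularity, $\fM$ generates $\cO(-Z_{\min})$, where $Z_{\min}$ is the fundamental cycle \cite{Art}. So $Z=Z_{\min}$, a generic linear form is admissible with cycle $Z$, and \eqref{eq:n} holds because $\Gamma$ is a tree of rational curves. Theorem~\ref{thm:B}(i), applied to a generic pair, gives $\Phi(D)=0$. On any rational singularity with graph $\Gamma$, Proposition~\ref{prop:RR} then yields $h(D)=0$. This means that $\widehat0\geq D$, and (i) follows from Lemma~\ref{lem:rates}.

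In (ii), every fiber of a complete family is the minimal good resolution of the given singularity. The cycles $Z$ and $D$ are invariant under the automorphisms of $\Gamma$, so the conclusions do not depend on the identification.
\end{proof}

\begin{corollary}\label{cor:codim}
Consider a complete family of pairs over $S$. Let $S'\subset S$ be a connected locally closed submanifold along which $p_g$ and the cycle $D'=\widehat0$ are constant. Then
\[
\operatorname{codim}S'\geq\Phi(D')+p_g.
\]
\end{corollary}

\begin{proof}
The construction of $\sigma$ in Section~\ref{sec:deform} does not use completeness. Carry it out for the family over $S'$, with $A=0$. By \eqref{eq:les}, at some point $s\in S'$ the Kodaira--Spencer map sends $T_sS'$ into the kernel of $H^1(\Theta_f)\to H^1(\cF_{D'})$. By \eqref{eq:onto} this kernel has codimension $\delta(D')$. Since $h(D')=0$, Proposition~\ref{prop:RR} gives $\delta(D')=\Phi(D')+p_g$. The inequality follows because $T_sS$ maps onto $H^1(\Theta_f)$.
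\end{proof}

\subsection{Polars of plane curves}

Fix an equisingularity class of reduced singular plane curve germs. Let $\Gamma$ be the graph of its minimal embedded resolution, and let $Z$ be the exceptional part of the total transform. Define $\Phi$ by \eqref{eq:n} and \eqref{eq:Phi}. The pairs $(X_\pi,f)$ with these data are the embedded resolutions of the equations of curves in the class, so Definition~\ref{def:generic} gives a meaning to a generic such equation.

\begin{corollary}\label{cor:plane}
There is a largest effective cycle $D$ with $\chi(D)=\rho(D)$. For a generic $f$ in the class and general $(\alpha,\alpha')\in\C^2$, the strict transform of the polar $\{\alpha f_x+\alpha'f_y=0\}$ is disjoint from $f^*$ and is as described in Theorem~\ref{thm:A}(iii). In particular, blowing up the level double points gives an embedded resolution of the union of the curve and its polar, whose topological type is thereby computed from that of the curve.
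\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:B} with $A=0$. Since $p_g=0$, the minimum of $\Phi$ is zero. If $g_1$ is the linear part of $g$, then $df\wedge d(g-g_1)$ is a combination of $df\wedge dx$ and $df\wedge dy$ with coefficients in $\fM$. So $g$ and $g_1$ induce the same section of $\cK(-D)|_E$. The conclusion of Theorem~\ref{thm:B}(iii) therefore holds for a general linear form $g$.
\end{proof}

\end{document}
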